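\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}

\def\A{\EuScript{A}}
\def\B{\EuScript{B}}
\def\M{\mathcal{M}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\D{\mathbb D}
\def\Id{\mathrm{Id}}
\def\dist{\operatorname{dist}}
\def\tr{\operatorname{tr}}
\def\va{\varphi}
\def\e{\epsilon}
\def\a{\alpha}

\begin{document}

\title[$GL(2,\R)$-valued cocycles with one exponent]
{Classification of $GL(2,\R)$-valued cocycles\\ with one exponent via traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sadovskaya's classification, up to H\"older
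cohomology, of $GL(2,\R)$-valued cocycles with one Lyapunov exponent over a
transitive Anosov diffeomorphism. The invariant structure is read directly
from the periodic data: a trace inequality shows that the fixed point of the
return matrix in the closed hyperbolic disc is a H\"older function of the
periodic point. The proof does not use the multiplicative ergodic theorem,
holonomies, amenable reduction, or regularity of measurable invariant objects.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns normal forms for two-dimensional linear cocycles over a
transitive Anosov diffeomorphism $f:\M\to\M$. A H\"older function
$A:\M\to GL(2,\R)$ determines the products
$$
\A(x,n)=A(f^{n-1}x)\cdots A(x), \qquad \A(x,-n)=\A(f^{-n}x,n)^{-1},
\qquad n\ge 1,
$$
and we put $\A(x,0)=\Id$. We use the word {\em cocycle} both for $A$ and for
$\A$. When $f^np=p$, we call $\A(p,n)$ a {\em return matrix} at $p$.

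\begin{definition}
Two cocycles $A$ and $A'$ are {\em H\"older cohomologous} if
$$
A'(x)=C(fx)^{-1}A(x)\,C(x) \quad\text{for all }x\in\M,
$$
where $C:\M\to GL(2,\R)$ is a H\"older function, called a {\em conjugacy}.
\end{definition}

Since the work of A.~Liv\v{s}ic \cite{Liv1,Liv2}, a basic problem has been to
recover the cohomology class of a cocycle from its return matrices. For
non-abelian groups, results were obtained by W.~Parry \cite{P} and K.~Schmidt
\cite{Sch} under compactness or distortion assumptions. B.~Kalinin \cite{Ka}
proved that any matrix cocycle with trivial return matrices is cohomologous to
the identity. V.~Sadovskaya \cite[Theorem 2.2]{S} considered
$GL(2,\R)$-valued cocycles such that the two eigenvalues of every return matrix
have the same modulus. She showed that each of them reduces to a triangular,
scalar, or conformal model. Our purpose is to give a simpler proof of this
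theorem.

The difficult point is to find an invariant H\"older sub-bundle or conformal
structure. In \cite{S} this is quoted from the work of Kalinin and Sadovskaya
\cite{KaS10}, where it takes four steps. Periodic approximation of Lyapunov
exponents \cite{Ka}, proved with Oseledets' theorem and Lyapunov metrics, gives
subexponential growth of the distortion. This allows one to compare the
cocycle along stable and unstable leaves. Zimmer's Amenable Reduction Theorem
\cite{Z} provides a measurable invariant object (see also \cite{Th} for
dimension two). Finally, measurable invariant conformal structures and
sub-bundles are shown to be H\"older, by two separate arguments. The later
treatment in \cite{KaS13} is more general and has the same outline. L.~Backes,
B.~Rilho Lemos, and B.~Rocha \cite{BLR} recently simplified periodic
approximation for cocycles with holonomies, but in the present problem
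holonomies become available only after the first step.

We construct the invariant object directly. Normalize the cocycle to have
determinant~1. A return matrix other than $\pm\Id$ then fixes exactly one point
of the closed hyperbolic disc, which represents a conformal structure or a
line. If two nearby periodic points gave fixed points far apart, a product of
four powers of their return matrices would have a large trace. Closing the
corresponding pseudo-orbit would then produce a return matrix with eigenvalues
of different moduli. So the fixed point is a H\"older function of the periodic
point, and it extends to $\M$. The conformal and the triangular cases are
covered by the same argument.

The estimates along orbits, including subexponential growth, all come from one
telescoping inequality. We cite only the Anosov Closing Lemma, the
Liv\v{s}ic theorem for real-valued functions and, in one lemma, basic ergodic
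theory up to Birkhoff's theorem. The method is specific to dimension two, and
we do not revisit the other results of \cite{S}.

Several ingredients have earlier sources. Lemma \ref{growth} is a special case
of \cite[Theorem 1.3]{Ka}. Our proof keeps Kalinin's plan of closing a
recurrent regular orbit, and works on a circle extension as in \cite{KP}.
Lemma \ref{gluing} is a variant of a standard estimate, see
\cite[Section 5]{Ka}. Concatenation of orbits goes back to \cite{P,Sch}, and
it is combined with traces, for unitary connections, in \cite{CL}.
Lemma \ref{algebra} is a quantitative form of the classical fact that a group
of orientation-preserving isometries of the hyperbolic plane without
hyperbolic elements has a fixed point in the closed disc, see \cite{Be}.
Extension from a dense orbit is Liv\v{s}ic's method, and Section
\ref{sec models} is a shortened version of the passage to the models in
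\cite{S}. To our knowledge, the direct H\"older estimate for the fixed points
and the resulting proof are new.


\section{Statement of results}

\subsection{Assumptions}
{\em We fix a transitive Anosov diffeomorphism $f$ of a compact connected
Riemannian manifold $\M$, and a cocycle $A:\M\to GL(2,\R)$ over $f$ that has
positive determinant and is H\"older with exponent $\sigma\in(0,1]$. A
sub-bundle always means a H\"older continuous one-dimensional sub-bundle of
$\M\times\R^2$.}
\vskip.2cm

\begin{condition}\label{one exp}
Whenever $f^np=p$, the two eigenvalues of $\A(p,n)$ have the same modulus.
\end{condition}

We write $R(\a)$ for the rotation by the angle $\a$ and set
$U(\a)=\left[\begin{smallmatrix}1&\a\\0&1\end{smallmatrix}\right]$. A H\"older
function $\a$ with values in $\R$ or in $\R/\pi\Z$ is {\em cohomologous to}~0
if $\a=\psi\circ f-\psi$ for a H\"older function $\psi$ with values in the same
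group. (Allowing continuous or measurable $\psi$ gives the same notion
\cite{Liv1,Liv2}.) If $\tilde\M$ is a double cover of $\M$ and $\tilde f$ is a
lift of $f$, the {\em lift} of a cocycle is its composition with the covering
map, viewed as a cocycle over $\tilde f$.

\begin{theorem}[Sadovskaya \cite{S}]\label{main}
Under Condition \ref{one exp}, the cocycle $A$ is of one and only one of the
following types, and the type is an invariant of H\"older cohomology. The
functions $k$ and $\a$ below are H\"older on $\M$.
\begin{itemize}
\item[I.] There is exactly one invariant sub-bundle, and it is orientable.
Then $A$ is H\"older cohomologous to $k(x)\,U(\a(x))$, where $k$ does not
vanish and $\a$ is not cohomologous to $0$.
\vskip.1cm
\item[I$'$.] There is exactly one invariant sub-bundle, and it is not
orientable. Then $A$ and some model as in I have H\"older cohomologous lifts
to a double cover.
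\vskip.1cm
\item[II.] There are at least two orientable invariant sub-bundles. Then $A$
is H\"older cohomologous to $k(x)\,\Id$, where $k$ does not vanish.
\vskip.1cm
\item[II$'$.] There are at least two non-orientable invariant sub-bundles.
Then $A$ and some model as in II have H\"older cohomologous lifts to a double
cover.
\vskip.1cm
\item[III.] There is no invariant sub-bundle. Then $A$ is H\"older
cohomologous to $k(x)\,R(\a(x))$, where $k>0$, $\,\a:\M\to\R/2\pi\Z$, and
$\a$ mod $\pi$ is not cohomologous to $0$ in $\R/\pi\Z$.
\end{itemize}
\end{theorem}

From now on we assume Condition \ref{one exp} and work with the
$SL(2,\R)$-valued cocycle $B=A/\sqrt{\det A}$, whose products we denote by
$\B(x,n)$. The condition becomes
\begin{equation}\label{trace}
|\tr\B(p,n)|\le 2 \quad\text{whenever } f^np=p.
\end{equation}

By a {\em form field} we mean a H\"older function $S$ on $\M$ whose values are
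non-zero positive semidefinite symmetric $2\times2$ matrices. We call it
{\em invariant} if
\begin{equation}\label{inv}
B(x)\,S(x)\,B(x)^T=S(fx)\quad\text{for all }x\in\M,
\end{equation}
and {\em invariant up to scaling} if the two sides are proportional at every
point. The theorem is deduced from the following statement.

\begin{proposition}\label{form}
The cocycle $B$ has an invariant form field.
\end{proposition}


\section{Preliminaries}

We use the Euclidean norm for vectors and the operator norm for matrices. Note
that $\|G^{-1}\|=\|G\|\ge1$ for $G\in SL(2,\R)$. The letter $c$ stands for
positive constants that may change from line to line. They never depend on
$\delta$ or on the orbit segments under consideration.

\subsection{Anosov diffeomorphisms}
A {\em $\delta$-chain} is a list of pairs $(x_j,n_j)$, $j=1,\dots,m$, with
$x_j\in\M$ and $n_j\ge1$, such that $\dist(f^{n_j}x_j,x_{j+1})\le\delta$ for
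all $j$, where $x_{m+1}=x_1$. We use the Anosov Closing Lemma in the following
form \cite[Theorem 6.4.15 and Proposition 6.4.16]{KH}.

\begin{theorem}\label{closing}
There are $c_0>0$ and $\delta_0,\theta\in(0,1)$ with the following property.
For every $\delta$-chain with $0<\delta\le\delta_0$ there is a point $p=f^np$,
$\,n=n_1+\dots+n_m$, such that the points $p_j=f^{n_1+\dots+n_{j-1}}p$ satisfy
$$
\dist(f^ip_j,f^ix_j)\le c_0\,\delta\,\theta^{\min\{i,\,n_j-i\}}
\quad\text{for } 0\le i\le n_j.
$$
\end{theorem}

We say that $p$ {\em closes} the chain. By transitivity, there is a point whose
forward orbit visits every non-empty open set infinitely often. In particular,
continuous $f$-invariant functions are constant.

\subsection{Liv\v{s}ic Theorem}
We need only the real-valued case, see \cite{Liv1} or
\cite[Theorem 19.2.1]{KH}, which we state multiplicatively.

\begin{theorem}\label{livsic}
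Let $h:\M\to(0,\infty)$ be H\"older and suppose that
$h(p)\cdots h(f^{n-1}p)=1$ whenever $f^np=p$. Then $h(x)=\va(fx)/\va(x)$ for
a positive H\"older function $\va$.
\end{theorem}

\subsection{Elliptic and parabolic matrices}
Let $\D$ be the closed unit disc in $\R^2$. The positive semidefinite symmetric
matrices of trace 2 are
$$
S_z=\left[\begin{array}{cc}1+z_1&z_2\\ z_2&1-z_1\end{array}\right],
\qquad z=(z_1,z_2)\in\D.
$$
With $J=R(\pi/2)$ we have $\|S_zJ\|\le2$,
$$
\tr(S_zJ)=0,\quad (S_zJ)^2=-(1-|z|^2)\,\Id,\quad\text{and}\quad
\tr(S_zJ\,S_{z'}J)=-2(1-z\cdot z').
$$

Let $P\ne\pm\Id$ be a matrix in $SL(2,\R)$ with $|\tr P|\le2$, and let
$t=\frac12\tr P$. The matrix $(P-t\,\Id)J^{-1}$ is non-zero and symmetric. Its
determinant is $1-t^2\ge0$, so it is semidefinite. Hence $P$ can be written
uniquely as
\begin{equation}\label{P}
P=t\,\Id+r\,S_zJ,\quad\text{where } r\ne0,\;\; z\in\D,\;\text{ and }\;
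1-t^2=r^2(1-|z|^2).
\end{equation}
We denote this point by $z(P)$. It is the fixed point of $P$ in the Klein
model. Since $JG^{-1}=G^TJ$ for every $G\in SL(2,\R)$,
\begin{equation}\label{equiv}
S_{z(GPG^{-1})}\;\text{ is proportional to }\; G\,S_{z(P)}\,G^T.
\end{equation}

\begin{lemma}\label{algebra}
Let $P$ and $Q$ be matrices of the form \eqref{P} and let $\eta>0$. Suppose
that
\begin{equation}\label{words}
|\tr(G_m\cdots G_1)|\le 2+\eta\,\|G_1\|\cdots\|G_m\|
\end{equation}
whenever $m\le4$ and each $G_j$ is a positive power of $P$ or of $Q$. Then
$$|z(P)-z(Q)|^4\le256\,\eta.$$
\end{lemma}

\begin{proof}
Let $t,r,z$ and $t',r',z'$ be the parameters of $P$ and $Q$. The powers of $P$
have the form $P^l=t_l\,\Id+r_l\,S_zJ$ with $|t_l|\le1$. If $|z|=1$, then
$|r_l|=l|r|$. If $|z|<1$, then $P$ is conjugate to a rotation by an angle
$\omega\notin\pi\Z$, and $|r_l|\ge|\sin l\omega|$. In both cases
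$|r_l|\ge1/2$ for some $l\ge1$. Replacing $P$ and $Q$ by powers, we may thus
assume that $|r|,|r'|\ge1/2$, so that $\|P\|\le4|r|$ and $\|Q\|\le4|r'|$. Put
$d=1-|z|^2$, $\,d'=1-|z'|^2$, and $u=1-z\cdot z'$. Then
$$
2u=d+d'+|z-z'|^2 \quad\text{and}\quad \tr(P^lQ)=2t_lt'-2r_lr'u.
$$

Suppose that one of the two points, say $z$, lies on the unit circle. Applying
\eqref{words} to $P^lQ$ gives $2u\,|r_lr'|\le4+16\eta\,|r_lr'|$. Since
$|r_l|\to\infty$, we get $|z-z'|^2\le2u\le16\eta$. This suffices, as
$|z-z'|\le2$.

Otherwise $P$ and $Q$ are both conjugate to rotations. Their inverses are then
limits of their positive powers, so \eqref{words} also holds for the
commutator. The Fricke identity
$$
\tr(PQP^{-1}Q^{-1})=(\tr P)^2+(\tr Q)^2+(\tr PQ)^2-\tr P\,\tr Q\,\tr PQ-2,
$$
together with $1-t^2=r^2d$ and $1-t'^2=r'^2d'$, yields
$$
\tr(PQP^{-1}Q^{-1})=2+(rr')^2\,(4u^2-4dd')\ge 2+(rr')^2\,|z-z'|^4.
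$$
By \eqref{words}, the left side is at most $2+256\,\eta\,(rr')^2$.
\end{proof}


\section{Products along close orbits}

Let $a_n=\max_x\|\B(x,n)\|$ for $n\ge0$. This sequence is submultiplicative,
so the limit $\lambda=\lim\frac1n\log a_n\ge0$ exists.

\begin{lemma}\label{telescope}
Suppose that $\dist(f^ix,f^iy)\le c_0\,\delta\,\theta^{\min\{i,\,n-i\}}$ for
$0\le i\le n$, where $\delta\le\delta_0$. Then
$$
\|\B(y,n)-\B(x,n)\|\le c\,\delta^\sigma\sum_{0\le i\le n/2}
\theta^{\sigma i}\,a_i^2\,\|\B(f^ix,n-2i)\|.
$$
\end{lemma}

\begin{proof}
We change the factors of $\B(x,n)$ into those of $\B(y,n)$, working from both
ends towards the middle. After $i\le n/2$ steps the product is
$$
\B(f^{n-i}y,i)\,X_i\,\B(y,i),\quad\text{where } X_i=\B(f^ix,n-2i).
$$
If $n-2i\ge2$, the next step replaces $X_i$ by $E'X_iE$, where
$$
E=B(f^ix)^{-1}B(f^iy)\quad\text{and}\quad
E'=B(f^{n-i-1}y)\,B(f^{n-i-1}x)^{-1}.
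$$
If $n-2i=1$, it replaces $X_i$ by $X_iE$. The matrices $E$ and $E'$ are within
$c\,\delta^\sigma\theta^{\sigma i}$ of $\Id$, so the step changes the product
by at most $c\,\delta^\sigma\theta^{\sigma i}a_i^2\,\|X_i\|$.
\end{proof}

We apply this inequality twice, first to exclude exponential growth.

\begin{lemma}\label{growth}
$\lambda=0$.
\end{lemma}

\begin{proof}
Suppose that $\lambda>0$, and fix $\e\in(0,\lambda)$ with
$\theta^\sigma e^{6\e}<1$. For $\xi=(x,v)$ in $\M\times S^1$ and $l\in\Z$, let
$$
F(\xi)=\left(fx,\,B(x)v/|B(x)v|\right)\quad\text{and}\quad
s_l(\xi)=\log|\B(x,l)v|.
$$
The functions $s_l$ are the Birkhoff sums of $s_1$ under the homeomorphism $F$,
and $\max s_n=\log a_n$ for $n\ge0$. So the integral of $s_1$ is at most
$\lambda$ for every $F$-invariant probability measure. It equals $\lambda$ for
any weak limit of the uniform measures on orbit segments of length $n\to\infty$
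that maximize $s_n$, and hence for some ergodic component of such a limit. By
Birkhoff's theorem for $F$ and $F^{-1}$, there is $K$ such that the set
$$
Y=\{\,\xi:\;|s_l(\xi)-\lambda l|\le K+\e|l|\;\text{ for all }l\in\Z\,\}
$$
has positive measure for this component.

Let $0<\delta\le\delta_0$. By Poincar\'e recurrence, there are $\xi=(x,v)\in Y$
and arbitrarily large $n$ such that $F^n\xi$ lies in $Y$ and is $\delta$-close
to $\xi$ in both coordinates. We write $s_l=s_l(\xi)$ and
$F^l\xi=(f^lx,v_l)$, and we let $R_l$ be the rotation with first column $v_l$.
Then
$$
R_{l+1}^{-1}\,B(f^lx)\,R_l=
\left[\begin{array}{cc}e^{s_{l+1}-s_l}&b_l\\0&e^{s_l-s_{l+1}}\end{array}\right],
$$
and all entries are bounded by $a_1$. The product of these matrices over
$i\le l<j$ has diagonal entries $e^{\pm(s_j-s_i)}$ and corner entry
$\sum_{l=i}^{j-1}b_l\,e^{s_i+s_j-s_l-s_{l+1}}$. Since $\xi\in Y$, it follows
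that for $0\le i\le j$,
$$
\|\B(f^ix,j-i)\|\le c\,e^{s_i+s_j}\sum_{l=i}^{j}e^{-2s_l}
\le c\,e^{s_j}\,e^{(3\e-\lambda)i}.
$$
Since $F^n\xi\in Y$, we also have
$s_{n-i}=s_n+s_{-i}(F^n\xi)\le s_n+K+(\e-\lambda)i$. Thus
\begin{equation}\label{middle}
\|\B(f^ix,n-2i)\|\le c\,e^{s_n}\,e^{(4\e-2\lambda)i}
\quad\text{for }0\le i\le n/2.
\end{equation}

Let $p$ close the $\delta$-chain consisting of the single pair $(x,n)$. As
$a_i^2\le c\,e^{2(\lambda+\e)i}$, Lemma \ref{telescope} and \eqref{middle} give
$$
\|\B(p,n)-\B(x,n)\|\le c\,\delta^\sigma e^{s_n}
\sum_{i\ge0}(\theta^\sigma e^{6\e})^i\le c\,\delta^\sigma e^{s_n}.
$$
The matrix $R_n^{-1}\B(x,n)R_0$ has trace $e^{s_n}+e^{-s_n}$. Also,
$\|R_n-R_0\|\le\delta$, and $\|\B(x,n)\|\le c\,e^{s_n}$ by \eqref{middle}.
Hence $\tr\B(x,n)\ge(1-c\,\delta)\,e^{s_n}$, and so
$$
\tr\B(p,n)\ge(1-c\,\delta^\sigma)\,e^{s_n}.
$$
Here $s_n\ge(\lambda-\e)n-K$. Taking first $\delta$ small and then $n$ large,
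we contradict \eqref{trace}.
\end{proof}

\begin{lemma}\label{gluing}
Suppose that $p=f^np$ closes a $\delta$-chain with $m\le4$ and
$\delta\le\delta_0$, as in Theorem \ref{closing}, and let $G_j=\B(x_j,n_j)$.
Then
$$
\|\B(p,n)-G_m\cdots G_1\|\le c\,\delta^\sigma\,\|G_1\|\cdots\|G_m\|.
$$
\end{lemma}

\begin{proof}
Removing $i$ factors from each end of $G_j$ gives
$\|\B(f^ix_j,n_j-2i)\|\le a_i^2\,\|G_j\|$. The series
$\sum\theta^{\sigma i}a_i^4$ converges by Lemma \ref{growth}. So Lemma
\ref{telescope} yields $\|\B(p_j,n_j)-G_j\|\le c\,\delta^\sigma\|G_j\|$, and it
remains to multiply over $j$.
\end{proof}


\section{Proof of Proposition \ref{form}}

We first note that scaling factors can be removed.

\begin{lemma}\label{rescale}
If a form field $S$ is invariant up to scaling, then $\va S$ is invariant for
some positive H\"older function $\va$.
\end{lemma}

\begin{proof}
We have $B(x)S(x)B(x)^T=h(x)\,S(fx)$, and taking traces shows that $h$ is
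positive and H\"older. Let $f^np=p$ and $P=\B(p,n)$. The number
$h(p)\cdots h(f^{n-1}p)$ is an eigenvalue of the map $X\mapsto PXP^T$, that is,
a product of two eigenvalues of $P$. By \eqref{trace} it has modulus 1, and so
it equals 1. We take $\va$ from Theorem \ref{livsic}.
\end{proof}

Call a periodic point {\em non-trivial} if the return matrix of $B$ for its
least period is not $\pm\Id$. The return matrices at $p$ and $fp$ are conjugate
by $B(p)$, so the set of non-trivial periodic points is $f$-invariant.
\vskip.2cm

\noindent{\bf Case 1: the non-trivial periodic points are dense.}
For such a point $p$ with least period $n$, let $z(p)=z(\B(p,n))$. Take two of
them, $p$ and $q$, at a distance $\delta\le\delta_0$. Any list of orbit
segments, each starting at $p$ or $q$ and running through a whole number of
periods, is a $\delta$-chain. By Lemma \ref{gluing} and \eqref{trace}, the
return matrices at $p$ and $q$ satisfy \eqref{words} with
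$\eta=c\,\delta^\sigma$. Hence Lemma \ref{algebra} gives
$$
|z(p)-z(q)|\le c\,\dist(p,q)^{\sigma/4},
$$
and $z$ extends to a H\"older function $\M\to\D$. By \eqref{equiv}, the form
field $S_{z(x)}$ is invariant up to scaling at the non-trivial periodic points,
and by continuity everywhere. Lemma \ref{rescale} completes this case.
\vskip.2cm

\noindent{\bf Case 2: some open ball $D$ contains no non-trivial periodic
point.} Then all return matrices on periodic orbits that meet $D$ are $\pm\Id$.
Let $D'$ be the concentric ball of half the radius. We take a dense forward
orbit $x_n=f^nx$, $n\ge0$, and set
$$
S(x_n)=\B(x,n)\,\B(x,n)^T.
$$

Suppose that $\dist(x_m,x_n)\le\delta$, where $\delta>0$ is small. Choose
$l>j>\max\{m,n\}$ such that $x_j\in D'$ and $\dist(x_l,x_m)\le\delta$. For
$i=m$ and for $i=n$, the pair $(x_i,l-i)$ is a $2\delta$-chain, and the
periodic orbit that closes it meets $D$. By Lemma \ref{gluing}, the matrix
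$G_i=\B(x_i,l-i)$ is within $c\,\delta^\sigma\|G_i\|$ of $\pm\Id$. For small
$\delta$ this forces $\|G_i\|\le2$, so $H=G_n^{-1}G_m$ is within
$c\,\delta^\sigma$ of $\pm\Id$. Since $\B(x,n)=H\,\B(x,m)$, we have
$S(x_n)=H\,S(x_m)H^T$. Thus there is $\delta_1>0$ such that
$$
\|S(x_n)-S(x_m)\|\le c\,\delta^\sigma\,\|S(x_m)\|
\quad\text{whenever }\dist(x_m,x_n)\le\delta\le\delta_1.
$$
A finite part of the orbit is $\delta_1$-dense in $\M$, so this inequality
shows that $S$ is bounded on the orbit. It then shows that $S$ is H\"older
there, and hence extends to a H\"older function on $\M$. By continuity, the
extension is positive semidefinite, has determinant 1, and satisfies
\eqref{inv}. \qed


\section{Proof of Theorem \ref{main}}\label{sec models}

The cocycles $A$ and $B$ have the same invariant sub-bundles, and a model for
$B$ multiplied by $\sqrt{\det A}$ is a model for $A$. So it suffices to treat
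$B$. For any invariant form field $S$, the function $\det S$ is $f$-invariant
and hence constant.
\vskip.2cm

\noindent{\bf III.} Suppose that there is no invariant sub-bundle, and let $S$
be given by Proposition \ref{form}. If $\det S=0$, then the image of $S$ is an
invariant sub-bundle. So $S$ is positive definite, and $C=S^{1/2}$ is H\"older.
By \eqref{inv}, the matrix $C(fx)^{-1}B(x)\,C(x)$ is orthogonal. Its
determinant is positive, so it equals $R(\a(x))$ for a H\"older function
$\a:\M\to\R/2\pi\Z$. If we had $\a=\psi\circ f-\psi$ mod $\pi$, then the
images under $C(x)$ of the lines at the angles $\psi(x)$ would form an
invariant sub-bundle.
\vskip.2cm

\noindent{\bf I--II$'$.} Suppose that $\V$ is an invariant sub-bundle. The
orthogonal projection to $\V$ is a form field that is invariant up to scaling.
By Lemma \ref{rescale}, there is an invariant form field $S$ with image $\V$.

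If $\V'\ne\V$ is another invariant sub-bundle and $S'$ is the corresponding
form field, then $S+S'$ is invariant, so $\det(S+S')$ is constant. This
determinant vanishes exactly where $\V$ and $\V'$ coincide. Therefore $\V$ and
$\V'$ are transverse everywhere, and so one is orientable if and only if the
other is. It follows that the five types are exhaustive and mutually exclusive.
A H\"older conjugacy gives a bijection between invariant sub-bundles that
preserves orientability, so it preserves the type.

It remains to construct the models. Consider the double cover of $\M$ and the
lift of $f$ given by
$$
\tilde\M=\{(x,v)\in\M\times\R^2:\;vv^T=S(x)\},\qquad
\tilde f(x,v)=(fx,\,B(x)v).
$$
Let $\W$ be a second invariant sub-bundle if there is one, and let
$\W=\V^\perp$ otherwise. For $y=(x,v)\in\tilde\M$, let $w\in\W(x)$ be the
vector with $\det[v,w]=1$, and let $\tilde C(y)$ be the matrix $[v,w]$. The
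function $\tilde C$ is H\"older, and $\tilde C(x,-v)=-\tilde C(x,v)$. The matrix
$\tilde C(\tilde fy)^{-1}B(x)\,\tilde C(y)$ fixes the first coordinate vector,
has determinant 1, and is unchanged when $v$ is replaced by $-v$. Hence
\begin{equation}\label{model}
\tilde C(\tilde fy)^{-1}B(x)\,\tilde C(y)=U(\a(x))
\end{equation}
for a H\"older function $\a$ defined on $\M$ itself.

If $\W$ is invariant, then $\a=0$. If $\V$ is the only invariant sub-bundle,
then $\a$ is not cohomologous to 0. Indeed, if $\a=\psi\circ f-\psi$, then by
\eqref{model} the lines spanned by $w+\psi(x)v$, which do not depend on the
sign of $v$, form a second invariant sub-bundle. This proves I$'$ and II$'$.

Finally, if $\V$ is orientable, the cover has a continuous section
$x\mapsto(x,v(x))$. Then $B(x)v(x)=\pm v(fx)$, and the sign is constant because
$\M$ is connected. For $C(x)=\tilde C(x,v(x))$, equation \eqref{model} becomes
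$$
C(fx)^{-1}B(x)\,C(x)=\pm\,U(\a(x)).
$$
This proves I and II with $k=\pm\sqrt{\det A}$. \qed

\begin{remark}
The conjugacies and models constructed above are H\"older with the same
exponent $\sigma$ as $A$.
\end{remark}

\begin{proof}
It is enough to check this for an arbitrary invariant form field $S$. Let $y$
lie on the local stable leaf of $x$, and let $\Delta_i=S(f^iy)-S(f^ix)$. By
\eqref{inv},
$$
\|\Delta_{i+1}-B(f^ix)\,\Delta_i\,B(f^ix)^T\|\le c\,\dist(f^ix,f^iy)^\sigma,
$$
and therefore
$$
\|\Delta_0\|\le a_n^2\,\|\Delta_n\|
+c\sum_{i=0}^{n-1}a_{i+1}^2\,\dist(f^ix,f^iy)^\sigma.
$$
Since $S$ is H\"older, $\|\Delta_n\|$ decays exponentially. Letting
$n\to\infty$ and using Lemma \ref{growth}, we obtain
$\|\Delta_0\|\le c\,\dist(x,y)^\sigma$. The same argument in negative time
applies to unstable leaves, and the local product structure gives the estimate
for all nearby $x$ and $y$.
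\end{proof}


\begin{thebibliography}{KaS13}

\bibitem[BLR]{BLR} L. Backes, B. Rilho Lemos, B. Rocha.
{\em Periodic approximation of Lyapunov exponents for cocycles admitting
invariant holonomies.} arXiv:2608.23481.

\bibitem[Be]{Be} A. Beardon.
{\em The geometry of discrete groups.} Springer, 1983.

\bibitem[CL]{CL} M. Ceki\'c, T. Lefeuvre.
{\em The holonomy inverse problem.} arXiv:2105.06376.

\bibitem[Ka]{Ka} B. Kalinin.
{\em Liv\v{s}ic theorem for matrix cocycles.}
Ann. of Math. 173 (2011), 1025--1042.

\bibitem[KaS10]{KaS10} B. Kalinin, V. Sadovskaya.
{\em Linear cocycles over hyperbolic systems and criteria of conformality.}
J. Mod. Dyn. 4 (2010), 419--441.

\bibitem[KaS13]{KaS13} B. Kalinin, V. Sadovskaya.
{\em Cocycles with one exponent over partially hyperbolic systems.}
Geom. Dedicata 167 (2013), 167--188.

\bibitem[KH]{KH} A. Katok, B. Hasselblatt.
{\em Introduction to the modern theory of dynamical systems.}
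Cambridge University Press, 1995.

\bibitem[KP]{KP} A. Kocsard, R. Potrie.
{\em Liv\v{s}ic theorem for low-dimensional diffeomorphism cocycles.}
Comment. Math. Helv. 91 (2016), 39--64.

\bibitem[Liv1]{Liv1} A. N. Liv\v{s}ic.
{\em Homology properties of Y-systems.} Math. Notes 10 (1971), 758--763.

\bibitem[Liv2]{Liv2} A. N. Liv\v{s}ic.
{\em Cohomology of dynamical systems.} Math. USSR Izv. 6 (1972), 1278--1301.

\bibitem[P]{P} W. Parry.
{\em The Liv\v{s}ic periodic point theorem for non-abelian cocycles.}
Ergodic Theory Dynam. Systems 19 (1999), 687--701.

\bibitem[S]{S} V. Sadovskaya.
{\em Cohomology of $GL(2,\R)$-valued cocycles over hyperbolic systems.}
Discrete Contin. Dyn. Syst. 33 (2013), 2085--2104. arXiv:1008.2564.

\bibitem[Sch]{Sch} K. Schmidt.
{\em Remarks on Liv\v{s}ic' theory for nonabelian cocycles.}
Ergodic Theory Dynam. Systems 19 (1999), 703--721.

\bibitem[Th]{Th} Ph. Thieullen.
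{\em Ergodic reduction of random products of two-by-two matrices.}
J. Anal. Math. 73 (1997), 19--64.

\bibitem[Z]{Z} R. Zimmer.
{\em Ergodic theory and semisimple groups.} Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
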